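\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{step}{Step}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\so}{{\rm so}}
\newcommand{\img}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Cobordisms of fold maps below three times the codimension]
{Cobordisms of fold maps in dimensions below three times the codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cobordism groups of fold maps of $n$-manifolds into $\R^{n+k}$ were computed by Ekholm, Sz\H ucs and Terpai for $n=2k+1$ and by Terpai for $n=2k+2$. We compute the unoriented groups for all $n\le\max\{(5k+3)/2,\,3k+1-3\log_2k\}$. In this range two fold maps are fold cobordant exactly when their sources are cobordant, and the sources which occur are characterized by explicit Stiefel--Whitney numbers. For every $k$ the first statement fails for some $n\le 3k+2$, so the range is optimal up to a logarithmic term. In a slightly smaller range we compute the oriented groups up to $3$-torsion. We also treat arbitrary closed targets and Morin maps.
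\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $k\ge1$ and let $f\colon M\to P$ be a generic smooth map of a closed $n$-manifold into an $(n+k)$-manifold. It is a {\em Morin map} if $\dim\ker(df)\le1$ everywhere. It is a {\em fold map} if, in addition, $\ker(df)$ is nowhere tangent to the singular set. Two fold maps into $P$ are {\em fold cobordant} if together they form the boundary of a fold map of a compact manifold into $P\times[0,1]$. For $P=\R^{n+k}$ the classes form a group $\Sigma^{1,0}(n,k)$ under disjoint union. Requiring the sources and their cobordisms to be oriented gives a group $\Sigma^{1,0}_\so(n,k)$. Passing to the source defines {\em forgetful morphisms}
$$
\Sigma^{1,0}(n,k)\to\N_n,\qquad \Sigma^{1,0}_\so(n,k)\to\Omega_n
$$
to the unoriented and oriented cobordism groups.

The simplest singularity that a fold map must avoid is the cusp, which has codimension $2k+2$. Hence both morphisms are bijective for $n\le 2k$. Ekholm, Sz\H ucs and Terpai \cite{EST} settled the case $n=2k+1$. There the first morphism is still bijective, and the kernel of the second is a cyclic $3$-group for odd $k$ and is trivial for even $k\ge4$. Terpai \cite{Te1} settled the case $n=2k+2$. Sz\H ucs \cite{Sz2} determined the ranks in all dimensions and described the torsion at large primes. See \cite{Cs} for a survey. As far as we know, for general $k$ the $2$-primary parts have not been computed beyond $n=2k+2$.

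We compute them in about $k$ further dimensions. Put
$$
n_k=\Bigl\lfloor\max\Bigl\{\frac{5k+3}{2},\ 3k+1-3\log_2k\Bigr\}\Bigr\rfloor .
$$
This is a nondecreasing function of $k$, and $2k+2\le n_k\le 3k+1$. Let $N(q)=\prod(1-q^d)^{-1}$, where $d\ge2$ runs over the integers not of the form $2^s-1$. By Thom \cite{Th}, this is the Poincar\'e series of $\N_*$. Put
$$
F_k(q)=N(q)\Bigl(1-\frac{q^{2k+2}}{(1-q)(1-q^2)}\Bigr),\qquad
R_k(q)=\prod_{i=1}^{\lfloor k/2\rfloor}\frac1{1-q^{4i}} .
$$
For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ with conjugate $\lambda'$, let
$$
s_\lambda=\det(w_{\lambda'_i-i+j})\in H^*(BO;\Z_2)
$$
be the Schur function. We write $s_\lambda[M]$ for the corresponding characteristic number of the stable normal bundle of $M$.

\begin{theo}\label{t1}
Let $k\ge1$.
\begin{itemize}
\item[{\rm (a)}] If $n\le n_k$, then $\Sigma^{1,0}(n,k)\to\N_n$ is injective. Its image consists of the classes $[M]$ with $s_\lambda[M]=0$ for all partitions $\lambda$ of $n$ such that $\lambda_{k+1}\ge2$. Moreover
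$$
\Sigma^{1,0}(n,k)\approx\Z_2^{\,d_n},
$$
where $d_n$ is the coefficient of $q^n$ in $F_k(q)$.
\item[{\rm (b)}] If $k\ge2$ and $n<n_{k-1}$, then the kernel $G$ of $\Sigma_\so^{1,0}(n,k)\to\Omega_n$ is a finite $3$-group, and
$$
\Sigma^{1,0}_\so(n,k)\approx\Z^{r_n}\oplus\Z_2^{\,\tau_n}\oplus G .
$$
Here $r_n$ and $\tau_n$ are the coefficients of $q^n$ in
$$
R_k(q)\qquad\text{and}\qquad\frac{(1-q^2)F_k(q)-R_k(q)}{1+q},
$$
respectively.
\item[{\rm (c)}] There is an $n\le 3k+2$ for which $\Sigma^{1,0}(n,k)\to\N_n$ is not injective.
\end{itemize}
\end{theo}

Theorem \ref{t1} is proved in Subsection \ref{s:groups}. For example, $\Sigma^{1,0}(9,3)\approx\Z_2^2$ and $\Sigma^{1,0}(14,5)\approx\Z_2^{15}$. Part (a) contains the unoriented results of \cite{EST} and \cite{Te1} for every $k\ge1$. Parts (a) and (c) locate the first dimension in which a fold map with null-cobordant source can be nontrivial: it lies between $3k+1-3\log_2k$ and $3k+2$. We do not determine this dimension exactly, except for $k=1$, where it is $5$.

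We also do not determine $G$, which by \cite{EST} can be nontrivial. At odd primes the oriented problem reduces to one about immersions of odd codimension. So the odd-primary part of (b) is close to the work of Sz\H ucs \cite{Sz1}, and the main content of (b) is at the prime $2$.

The key step in \cite{EST} is the construction of maps with a prescribed number of cusps. Our substitute prescribes many characteristic numbers at once. Let $I_k\subset H^*(BO;\Z_2)$ be the span of the $s_\lambda$ with $\lambda_{k+1}\ge2$. Its lowest nonzero element is $w_{k+1}^2+w_kw_{k+2}$, the Thom polynomial of the cusp. Let $U$ denote the stable Thom class, $\A$ the mod $2$ Steenrod algebra, and $\Pw$ the algebra of reduced powers at an odd prime $p$. Recall that $H^*(MO;\Z_2)$ is free over $\A$ and that $H^*(MSO;\Z_p)$ is free over $\Pw$; see \cite{St}.

\begin{theo}\label{t2}
${ }$
\begin{itemize}
\item[{\rm (a)}] Through degree $n_k+1$, $I_kU$ coincides with the submodule generated by a subset of some $\A$-basis of $H^*(MO;\Z_2)$. In each degree $n\le n_k+1$, the number of elements of this subset is the coefficient of $q^n$ in $N(q)-F_k(q)$.
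\item[{\rm (b)}] Let $p\ge5$ and $m\ge1$, and let $p_i$ denote the Pontryagin classes. Through degree $6m$, the submodule $(p_m,p_{m+1},\dots)U$ is generated by a subset of some $\Pw$-basis of $H^*(MSO;\Z_p)$.
\end{itemize}
\end{theo}

Theorem \ref{t2} is proved in Subsection \ref{s:numbers}. Part (a) implies that, for $n\le n_k+1$, a linear function on the degree $n$ part of $I_kU$ is given by the characteristic numbers of a closed $n$-manifold whenever it vanishes on $Sq^i(I_kU)$ for all $i>0$. For $n=2k+2$ this says that maps with an odd number of cusps exist.

Section \ref{sec:2} describes the spectrum which classifies fold maps. Section \ref{sec:3} contains the algebraic construction behind Theorem \ref{t2}. In Section \ref{sec:5} we pass to arbitrary closed targets and to Morin maps.

\section{The classifying spectrum}\label{sec:2}

Homology and cohomology have $\Z_2$ coefficients unless others are indicated. Fix an integer $L$ which is large compared with all dimensions under consideration. Let $X_k$ be the space of triples $(V,\varphi,\psi)$, where $V\subset\R^\infty$ is an $(L+k)$-plane, $\varphi\colon\R^L\to V$ is linear, $\psi\colon\R^L\to V$ is homogeneous quadratic, and one of the following holds:
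\begin{itemize}
\item $\varphi$ is injective, or
\item $\ker\varphi$ is a line and $\psi(\ker\varphi)\not\subset\img\varphi$.
\end{itemize}
These are the regular $2$-jets and the $2$-jets of folds. Let $\nu$ be the stable class of the tautological bundle $V$, of virtual dimension $0$. Let $X_k^\so$ be its orientation double cover. Denote by $T_k$ and $T_k^\so$ the Thom spectra of $\nu$ over $X_k$ and $X_k^\so$.

We use the Pontryagin--Thom theorem for singular maps of Sz\H ucs \cite{Sz2} and Sadykov \cite{Sa}; see also Ando \cite{An}. In positive codimension $k$, take an open class of jets which is invariant under contact equivalence, and form its Thom spectrum $T$ as above. The theorem identifies the cobordism classes of maps with jets in this class with $\pi_n(T)$ when the target is $\R^{n+k}$, and with $[P_+,\Sigma^kT]$ when the target is a closed manifold $P$. There is an oriented version as well. In particular
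$$
\Sigma^{1,0}(n,k)\approx\pi_n(T_k),\qquad\Sigma^{1,0}_\so(n,k)\approx\pi_n(T^\so_k),
$$
and the forgetful morphisms are induced by $T_k\to MO$ and $T_k^\so\to MSO$.

The rank of $\varphi$ divides $X_k$ into two strata. Write $\gamma_j$ for the universal bundle over $BO(j)$ and $\ell$ for the universal line bundle. The open stratum is homotopy equivalent to $BO(k)$, with $\nu$ stably equal to $\gamma_k$. On the closed stratum the kernel of $\varphi$ is a line bundle $\ell$, and $\psi$ splits a trivial line off the cokernel. So this stratum is homotopy equivalent to $BO(k)\times BO(1)$, the bundle $\nu$ is stably $\gamma_k-\ell$, and the normal bundle is $(\gamma_k\oplus\R)\otimes\ell$.

Let $X'_k$ be the space of triples $(V,\varphi,v)$ with $v\in V$ such that the linear map $(\varphi,v)\colon\R^{L+1}\to V$ has kernel of dimension at most $1$. This is the analogue of $X_k$ for Morin maps of codimension $k-1$. The rank of $(\varphi,v)$ divides $X_k'$ into an open stratum $BO(k-1)$ and a closed stratum $BO(k)\times BO(1)$. On the latter $\nu$ is stably $\gamma_k-\ell$, and the normal bundle is $\gamma_k\otimes\ell$.

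Trading the second derivative for an extra vector is the device used in \cite{CST} to compare cusp loci with corank $2$ loci. Here it takes the following form.

\begin{lemm}\label{l:morin}
The map $X'_k\to X_k$ given by $\psi(x)=|x|^2v$ induces an equivalence of Thom spectra, in both the unoriented and the oriented case.
\end{lemm}

\begin{proof}
A triple $(V,\varphi,v)$ lies in $X'_k$ exactly when $\varphi$ is injective, or $\ker\varphi$ is a line and $v\notin\img\varphi$. So the map is defined. Stratify both spaces by the rank of $\varphi$. The map commutes with the submersions to the space of pairs $(V,\varphi)$, so it preserves the strata and their normal bundles.

Over an injective $\varphi$ both fibers are vector spaces. Over a $\varphi$ whose kernel is spanned by a unit vector $x$, the map of fibers has the homotopy inverse $\psi\mapsto\psi(x)$. Thus the map is a homotopy equivalence on each stratum. By the Thom isomorphism and the five lemma, it induces an isomorphism on the integral homology of the Thom spectra.
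\end{proof}

Write $\Lambda=H^*(BO)$ and $\Lambda_k=H^*(BO(k))$. We view $\Lambda_k$ as the ring of symmetric polynomials in $x_1,\dots,x_k$. Its Poincar\'e series is $\Pi_k(q)=\prod_{i\le k}(1-q^i)^{-1}$. Put $a=w_1(\ell)$. Evaluation on $\gamma_k-\ell$ is the homomorphism
$$
\rho_k\colon\Lambda\to\Lambda_k[a],\qquad 1+w_1+w_2+\dots\mapsto(1+a)^{-1}\prod_{i=1}^k(1+x_i).
$$
The kernel of $\Lambda\to H^*(X_k)$ was computed by Terpai \cite{Te2}. We include a proof of the version we need.

\begin{lemm}\label{l:coh}
We have $\ker\rho_k=I_k$ and $H^*(X_k)=\Lambda/I_k$. The class $w_1$ is not a zero divisor in this ring, and $H^*(X_k^\so)=\Lambda/(I_k,w_1)$.
\end{lemm}

\begin{proof}
The addition formula for Schur functions \cite[I.5]{Ma} gives
$$
\rho_k(s_\lambda)=\sum_\mu s_\mu(x_1,\dots,x_k)\,a^{|\lambda|-|\mu|}.
$$
The sum is over the partitions $\mu$ with at most $k$ parts such that $0\le\lambda_i-\mu_i\le1$ for all $i$. It is empty if $\lambda_{k+1}\ge2$. Otherwise its lowest term in $a$ is $s_{(\lambda_1,\dots,\lambda_k)}a^i$, where $i=\sum_{j>k}\lambda_j$. These lowest terms are linearly independent. Hence $\ker\rho_k=I_k$, and $\img\rho_k$ has Poincar\'e series
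$$
\Pi_k(q)+q^{k+1}\Pi_k(q)/(1-q).
$$

The Gysin sequence of the two strata shows that this series is an upper bound for the Poincar\'e series of $H^*(X_k)$. Since $\rho_k$ factors through $H^*(X_k)$, we get $H^*(X_k)=\Lambda/I_k$. This ring embeds in a polynomial ring and $\rho_k(w_1)\ne0$. The last assertion now follows from the Gysin sequence of the double cover.
\end{proof}

Counting the partitions with exactly $k$ parts greater than $1$ shows that
\begin{equation}\label{e:quot}
I_{k-1}/I_k\ \text{ has Poincar\'e series }\ q^{2k}\,\Pi_k(q)/(1-q).
\end{equation}

The first two parts of the next lemma are variants of computations in \cite{Sz2,SST}.

\begin{lemm}\label{l:odd}
${ }$
\begin{itemize}
\item[{\rm (a)}] The integral homology groups of $T_k$ are finite $2$-groups.
\item[{\rm (b)}] Let $m=\lfloor k/2\rfloor+1$. With coefficients in $\Q$, or in $\Z_p$ for odd $p$, the cohomology of $X_k^\so$ is the quotient of that of $BSO$ by the ideal $(p_m,p_{m+1},\dots)$.
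\item[{\rm (c)}] The homology of $H^*(T^\so_k)$ with respect to $Sq^1$ has Poincar\'e series $R_k(q)$.
\end{itemize}
\end{lemm}

\begin{proof}
We use the strata of $X_k$ if $k$ is odd. If $k$ is even we use those of $X_k'$, as Lemma \ref{l:morin} allows.

(a) The open stratum is $BO(j)=BSO(j)\times BO(1)$ with $j$ odd, and $w_1(\nu)$ is the generator coming from $BO(1)$. On the closed stratum, the sum of $\nu$ and the normal bundle has $w_1=a$. The homology of $BO(1)$ with twisted $\Z[\frac12]$ coefficients vanishes. So both strata contribute nothing to $H_*(T_k;\Z[\frac12])$.

(b), (c) The open stratum of the double cover is $BSO(2m-1)$. Its cohomology with the coefficients of (b) is polynomial on $p_1,\dots,p_{m-1}$ if $k$ is odd. If $k$ is even, the open stratum is instead $BSO(2m-3)$, and the generators are $p_1,\dots,p_{m-2}$. In either case the $Sq^1$-homology is polynomial on the reductions of the same classes. The mod $2$ cohomology of $BSO$ maps onto that of the open stratum, so the mod $2$ Gysin sequence is short exact. Also $Sq^1U=0$ in $H^*(T_k^\so)$.

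Suppose $k$ is odd. Replacing $\gamma_k$ by $\gamma_k\otimes\ell$ identifies the closed stratum of the double cover with $BSO(k)\times BO(1)$. The Thom space of its normal bundle is $MSO(k)\wedge\R P^\infty$. This space is acyclic with the coefficients of (b), and also for $Sq^1$. Both claims follow.

Suppose $k$ is even. The closed stratum of the double cover is $BO(k)$, with $\ell=\det\gamma_k$. As $g\mapsto(\det g)g$ is an automorphism of $O(k)$, the Thom space of the normal bundle is $MO(k)=BO(k)/BO(k-1)$. Its reduced cohomology with the coefficients of (b), and its $Sq^1$-homology, both have Poincar\'e series $q^{2k}R_k(q)$. The open stratum contributes $(1-q^{2k})R_k(q)$. All degrees are even, so the total is $R_k(q)$ in both cases. This proves (c). Finally, the restriction from $BSO$ to $BSO(k)$ factors through $X_k^\so$. It has kernel $(p_m,p_{m+1},\dots)$, and its image has Poincar\'e series $R_k(q)$. This proves (b).
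\end{proof}

\section{Invariants of power series}\label{sec:3}

Let $\beta(t)=\sum_{i\ge0}b_it^{i+1}$, where the $b_i$ are indeterminates over $\Z_2$. A series $\sum_{s\ge0}\xi_st^{2^s}$ is called {\em additive}, and {\em strict} if $\xi_0=1$. The strict additive series form a group under composition. A polynomial in the $b_i$ is an {\em invariant} if it is unchanged when $\beta$ is replaced by $\beta\circ g$, where $g$ is the strict additive series with indeterminate coefficients.

With $b_0=1$ we have $H_*(MO)=\Z_2[b_1,b_2,\dots]$. The monomials $b_\lambda=\prod b_{\lambda_i}$ are dual to the monomial symmetric functions times $U$. The substitution $\beta\mapsto\beta\circ g$ is the coaction of the dual Steenrod algebra; see \cite[Ch.~20]{Sw}. Thus an invariant gives a linear function on $H^*(MO)$ which vanishes on the images of all $Sq^i$, $i>0$. By Thom's theorem it is the homology class of a manifold.

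We need invariants whose polynomial degree is small. The same problem arises in Liulevicius' study of immersions up to cobordism \cite{Li}.

The substitution is linear in the $b_i$. It fixes $b_0$ and $b_2$, and
\begin{equation}\label{e:low}
\begin{aligned}
b_1&\mapsto b_1+\xi_1b_0, & b_3&\mapsto b_3+\xi_1b_2+\xi_1^2b_1+\xi_2b_0,\\
b_4&\mapsto b_4+\xi_1^2b_2, & b_5&\mapsto b_5+\xi_1b_4+(\xi_1^3+\xi_2)b_2 .
\end{aligned}
\end{equation}
In the rest of this section we normalize $b_2=1$, instead of $b_0=1$, and work in the ring $\Z_2[b_0,b_1,b_3,b_4,\dots]$. By {\em degree} we mean the ordinary degree of a polynomial. We give $b_i$ the {\em weight} $i-2$. Put $\beta_0=t^3+t^4$; this is the point where $b_3=1$ and all other variables vanish.

\begin{lemm}\label{l:inv}
There are invariants as follows, each homogeneous with respect to weight.
\begin{itemize}
\item[{\rm (a)}] Invariants $z$ and $z'$ of degree $3$ and of weights $-1$ and $-2$, with $z\equiv b_1$ and $z'\equiv b_1^2$ modulo $b_0$.
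\item[{\rm (b)}] For each $m\ge1$, an invariant $v_m$ of weight $2m$ with $v_m(\beta_0)=1$ and
$$
\deg v_m\le 2m+\min\{2m,\ 3\log_2(2m)\}.
$$
\item[{\rm (c)}] For each $d\ge4$ not of the form $2^s-1$, an invariant $y_d$ of weight $d$ and degree at most $d$, with linear part $b_{d+2}$ and with $y_d(\beta_0)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) By \eqref{e:low} we may take
$$
z=b_1+b_0b_3+b_0b_1b_4+b_0^2b_5,\qquad z'=b_1^2+b_0^2b_4 .
$$

(b) The invariant
$$
(z^2+z')/b_0^2=b_3^2+b_4+b_1^2b_4^2+b_0^2b_5^2
$$
has weight $2$, degree $4$, and value $1$ at $\beta_0$. Its $m$th power has degree $4m$, which gives the first bound.

For the second bound, note that the coefficient of $t^{2^r-1}$ in any series is unchanged by composition with $g$. Indeed, every exponent occurring in $g^i$ is a sum of as many powers of $2$ as there are ones in the binary expansion of $i$. So $t^{2^r-1}$ does not occur in $g^i$ for $i<2^r-1$. Also $g'=1$, so $(\beta\circ g)'=\beta'\circ g$. It follows that for $s\ge2$ the coefficient of $t^{2^{s+2}-1}$ in
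$$
\beta'(t)^2\,\beta(t)^{2^s-1}
$$
is an invariant. It has weight $2^s-2$ and degree at most $2^s+1$, so its degree exceeds its weight by at most $3$. At $\beta_0$ the displayed series is $t^{3\cdot2^s+1}(1+t)^{2^s-1}$, so the value of the invariant is $\binom{2^s-1}{2^s-2}=1$.

Subtracting from $m$ the largest number $2^r-1\le m$ leaves at most $m/2$. Hence $m$ is a sum of at most $\log_2(2m)$ numbers $2^{s-1}-1$ with $s\ge2$. The corresponding product of invariants satisfies the second bound.

(c) Define series $B$, $C$, $D$ in a variable $u$ by
$$
\beta(t)^2=B(t^2),\qquad \beta(t)=t\bigl(b_0+C(t^2)\bigr)+D(t^2).
$$
Thus
$$
B=b_0^2u+b_1^2u^2+u^3+b_3^2u^4+\cdots,\quad C=u+b_4u^2+b_6u^3+\cdots,\quad D=b_1u+b_3u^2+\cdots.
$$
Write $g(t)=t+g_1(t^2)$ and $g(t)^2=g_2(t^2)$. Both $g_1$ and $g_2$ are additive, and $g_2$ is strict. The substitution acts by
\begin{equation}\label{e:act}
B\mapsto B\circ g_2,\qquad C\mapsto C\circ g_2,\qquad D\mapsto D\circ g_2+g_1\cdot(b_0+C\circ g_2).
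\end{equation}

Solving recursively, we find a unique strict additive series $h=u+\sum_{s\ge1}\eta_su^{2^s}$ such that the coefficients of $u^2,u^4,u^8,\dots$ in $C\circ h$ vanish. Each $\eta_s$ is a polynomial in $b_4,b_6,b_8,\dots$ with linear part $b_{2^{s+1}}$. Put $\tilde B=B\circ h$, $\tilde C=C\circ h$ and $\tilde D=D\circ h$. A subscript $j$ on one of these series denotes the coefficient of $u^j$. By uniqueness the substitution replaces $h$ by $g_2^{-1}\circ h$. So $\tilde B$ and $\tilde C$ are invariant, while $\tilde D$ changes by an additive series times $b_0+\tilde C$.

There is a unique additive series $\theta=\sum_{s\ge0}\theta_su^{2^s}$ such that
$$
\hat D=\tilde D+\theta\cdot(b_0+\tilde C)
$$
has vanishing coefficients at $u^{2^s+1}$ for all $s\ge0$. Indeed, since $\tilde C_{2^s}=0$ for $s\ge1$, these conditions read
\begin{equation}\label{e:theta}
\theta_s=\tilde D_{2^s+1}+\sum_{1\le r<s}\theta_r\,\tilde C_{2^s+1-2^r}\quad(s\ge1),\qquad
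\theta_0=\tilde D_2+b_0\theta_1 .
\end{equation}
By uniqueness $\hat D$ is invariant. Now define
$$
y_d=\begin{cases}
\tilde C_{d/2+1}&\text{if $d$ is even and $d+2$ is not a power of $2$},\\
\tilde B_{2^s+2}&\text{if $d=2^{s+1}-2$, $s\ge2$},\\
\hat D_{(d+3)/2}&\text{if $d$ is odd}.
\end{cases}
$$
In each case the weight is $d$. The linear parts of $\tilde C$, $\tilde B$ and $\hat D$ are those of $C+h$, $h^3$ and $D+u\theta$. So the linear part of $y_d$ is $b_{d+2}$. At $\beta_0$ we have $h=\tilde C=\theta=u$, $\tilde B=u^3+u^4$ and $\hat D=0$. So $y_d(\beta_0)=0$.

It remains to bound the degree. Only powers of $2$ occur as exponents in $h$ and $h^2$. Therefore, for even $d$, the polynomial $y_d$ involves neither $b_0$ nor $b_1$. All other variables have positive weight, so $\deg y_d\le d$.

Let $d$ be odd, so that $d\ge5$. For $s\ge1$ the coefficient $\tilde D_{2^s+1}$ does not involve $b_1$. By \eqref{e:theta}, $\theta_s$ then involves neither $b_0$ nor $b_1$. Hence each monomial of $y_d$ is a product of variables $b_4,b_6,\dots$ with a single further factor. This factor is either $b_i$ with $i$ odd, or $b_0b_i$ with $i\ge3$ odd. It has degree at most $2$ and weight at least $-1$. The remaining variables have weight at least $2$. Thus $\deg y_d\le2+(d+1)/2\le d$.
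\end{proof}

Let a bar denote the result of setting $b_0=b_1=0$. Put $v_0=1$. For a finitely supported family $e=(e_d)$ of nonnegative integers, put $y^e=\prod y_d^{e_d}$.

\begin{lemm}\label{l:indep}
The polynomials $\bar v_m\bar y^{\,e}$ are linearly independent.
\end{lemm}

\begin{proof}
By Lemma \ref{l:inv} (c), we may replace $b_{d+2}$ by $\bar y_d$ in the list of polynomial generators of $\Z_2[b_3,b_4,\dots]$, for all $d$ allowed there. At $\beta_0$ every generator in the new list vanishes except $b_3$. Since $v_m(\beta_0)=1$, the expansion of $\bar v_m$ in these generators contains $b_3^{2m}$. By homogeneity its other terms have lower degree in $b_3$. So the top term of $\bar v_m\bar y^{\,e}$ with respect to $b_3$ is $b_3^{2m}\bar y^{\,e}$. These monomials are distinct.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec:4}

We begin with Theorem \ref{t2} and deduce Theorem \ref{t1} from it.

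\subsection{Manifolds with prescribed characteristic numbers}\label{s:numbers}

\begin{proof}[Proof of Theorem \ref{t2} (a)]
Consider the tuples $(\kappa,i,m,e)$ with $\kappa\ge k+1$ and $i,m\ge0$. Put
$$
j=i+2m+\sum d\,e_d,
$$
and call $2\kappa+j$ the dimension of the tuple. The number $c_n$ of tuples of dimension $n$ is given by
$$
\sum c_nq^n=\frac{q^{2k+2}N(q)}{(1-q)(1-q^2)}=N(q)-F_k(q).
$$
To each tuple of dimension $n\le n_k+1$ we attach an invariant in $H_n(MO)$.

Write $i=2i'+\epsilon$ with $\epsilon\in\{0,1\}$, and put
$$
f=(z')^{i'}z^{\epsilon}\,v_m\,y^e .
$$
This invariant has weight $j-2i$. We claim that $\deg f\le\kappa+i$. This is clear if $j=0$. If $j\ge1$, then $3i'+3\epsilon\le2i+\epsilon$ and Lemma \ref{l:inv} give
$$
\deg f-i\ \le\ j+\epsilon+(\deg v_m-2m)\ \le\ j+\min\{j,\ 1+3\log_2j\}.
$$
On the other hand
$$
j\le n_k-2k-1\le\max\{(k+1)/2,\ k-3\log_2k\}.
$$
Whichever term attains the maximum, we get $\deg f-i\le k+1\le\kappa$, as claimed.

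Reinsert the variable $b_2$ so as to make $f$ homogeneous of degree $\kappa+i$, and then set $b_0=1$. The substitution is linear and fixes $b_0$ and $b_2$, so the result is an invariant in $H_*(MO)$. Its dimension is $2(\kappa+i)+(j-2i)=n$.

We show that these $c_n$ classes have linearly independent restrictions to $I_kU$. Define the {\em type} of a monomial $b_\lambda$ to be $(\lambda_1',\lambda_2')$. The first entry is the number of its factors, and the second is the number of factors other than $b_1$. Order the types lexicographically. The largest type in the class attached to $(\kappa,i,m,e)$ is $(\kappa+i,\kappa)$. The terms of this type form the homogenization of $b_1^i\bar v_m\bar y^{\,e}$.

Let $x$ be a nontrivial linear combination of our classes. By Lemma \ref{l:indep}, the terms of largest type do not cancel. Choose the monomial $b_\lambda$ of $x$ for which $\lambda'$ is lexicographically largest. Then $\lambda_2'\ge k+1$, so $s_\lambda\in I_k$. The pairing $\langle s_\lambda U,b_\mu\rangle$ is the Kostka number $K_{\lambda\mu}$ modulo $2$. It equals $1$ for $\mu=\lambda$, and it vanishes unless $\mu'$ dominates $\lambda'$; see \cite[I.6]{Ma}. Hence $\langle s_\lambda U,x\rangle=1$, which proves the independence.

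Consequently, in each degree $n\le n_k+1$, the module $I_kU$ contains $c_n$ elements which are linearly independent modulo the $\A$-decomposables of $H^*(MO)$. Together these elements extend to an $\A$-basis of $H^*(MO)$. The Poincar\'e series of $\A$ is $\Pi_\infty(q)/N(q)$. So, through degree $n_k+1$, they generate a submodule of $I_kU$ with Poincar\'e series
$$
\frac{q^{2k+2}\,\Pi_\infty(q)}{(1-q)(1-q^2)} .
$$
By \eqref{e:quot} the series of $I_kU$ is $\sum_{\kappa>k}q^{2\kappa}\Pi_\kappa(q)/(1-q)$, which is coefficientwise at most this. So the submodule equals $I_kU$ through degree $n_k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (b)]
The argument is a simpler version of the preceding one. Now $H_*(MSO;\Z_p)=\Z_p[b_1,b_2,\dots]$, with $b_i$ in dimension $4i$ and $b_0=1$. The coaction is $\beta\mapsto\beta\circ g$, where
$$
\beta(t)=\sum_{i\ge0}b_it^{2i+1},\qquad g(t)=t+\sum_{s\ge1}\xi_st^{p^s}.
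$$
Since $p>3$, the substitution fixes both $b_0$ and $b_1$. Normalize $b_1=1$, keep $b_0$ as a variable, and give $b_i$ the weight $i-1$.

The coefficient of $t^{p^s+2}$ in $\beta\circ g$ is $3\xi_s$ plus a polynomial in $\xi_1,\dots,\xi_{s-1}$ and $b_2,b_3,\dots$. So there is a unique $g$ for which these coefficients vanish for all $s\ge1$. Its coefficient $\xi_s$ is a polynomial of weight $(p^s-1)/2$ in $b_2,b_3,\dots$. For this $g$, all coefficients of $\beta\circ g$ are invariants.

For each $d\ge1$ such that $2d+1$ is not a power of $p$, let $y_d$ be the coefficient of $t^{2d+3}$. It has weight $d$ and linear part $b_{d+1}$. Its terms not involving $b_0$ have degree at most $d$. The only other possible term is $b_0\xi_s$, where $2d+3=p^s$, and its degree is at most $d+2$. If $d=1$, this term occurs only for $p=5$, and it equals $-b_0b_3/3$. In all cases $\deg y_d\le2d$.

Let $\kappa\ge m$, and let $y^e$ be a monomial of weight $j$ with $4(\kappa+j)\le6m$. Then $\deg y^e\le2j\le\kappa$. Homogenize $y^e$ to degree $\kappa$ using $b_1$, and set $b_0=1$. This gives an invariant of dimension $4(\kappa+j)$. Its terms with $\kappa$ factors come from $y^e|_{b_0=0}$, and it has no terms with more factors. The $y_d|_{b_0=0}$ are algebraically independent. The ideal $(p_m,p_{m+1},\dots)$ is spanned by the monomial symmetric functions with at least $m$ parts. So our invariants have linearly independent restrictions to $(p_m,p_{m+1},\dots)U$.

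The Poincar\'e series of $\Pw$ is $\prod(1-q^{4d})^{-1}$, taken over the $d\ge1$ for which $2d+1$ is a power of $p$. As in (a), we obtain part of a $\Pw$-basis which generates, through degree $6m$, a submodule with series $q^{4m}\Pi_\infty(q^4)/(1-q^4)$. This is an upper bound for the series $\sum_{\kappa\ge m}q^{4\kappa}\Pi_\kappa(q^4)$ of the ideal. The claim follows.
\end{proof}

\subsection{The cobordism groups}\label{s:groups}

\begin{proof}[Proof of Theorem \ref{t1} (a)]
The basis of Theorem \ref{t2} (a) gives an equivalence $MO\simeq K\times K'$, where $K$ and $K'$ are products of mod $2$ Eilenberg--MacLane spectra. Here $K'$ corresponds to the basis elements chosen in $I_kU$, and $K$ to the others.

By Lemma \ref{l:coh}, the map $T_k\to K'$ is null-homotopic, and $T_k\to K$ is an isomorphism on mod $2$ cohomology through degree $n_k+1$. By Lemma \ref{l:odd} (a) and Whitehead's theorem,
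\begin{equation}\label{e:conn}
T_k\to K\ \text{ is $(n_k+1)$-connected.}
\end{equation}
Thus for $n\le n_k$ the forgetful morphism identifies $\pi_n(T_k)$ with the summand $\pi_n(K)$ of $\N_n$. This summand has dimension $d_n$. It consists of the classes on which the chosen generators of $I_kU$ vanish, or equivalently on which all of $I_kU$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (c)]
Suppose that the forgetful morphism is injective for all $n\le3k+2$. Then the mod $2$ Hurewicz homomorphism of $T_k$ is injective in these dimensions. So there is a $(3k+3)$-connected map from $T_k$ to a product of mod $2$ Eilenberg--MacLane spectra, whose component in dimension $0$ is $U$. In particular $U$ induces a surjection
$$
H_{3k+3}(T_k)\to H_{3k+3}(H\Z_2),
$$
where $H_*(H\Z_2)=\Z_2[\xi_1,\xi_2,\dots]$. We show that this is impossible.

By Lemma \ref{l:coh}, the image of $H_*(T_k)$ in $H_*(MO)$ is the image of the homology of the Thom spectrum of $\gamma_k-\ell$. It is therefore spanned by the products $b_{i_1}\cdots b_{i_k}b_j^*$. Here the indices are nonnegative, $b_0=1$, and $\sum b_j^*t^j=(\sum b_it^i)^{-1}$. The map $U$ sends $b_{2^s-1}$ to $\xi_s$ and the other $b_i$, $i>0$, to zero.

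Pass to the quotient $\Z_2[\xi_1,\xi_2]$ by setting $\xi_s=0$ for $s\ge3$. The image of $H_*(T_k)$ there is spanned by the elements $\xi_1^\alpha\xi_2^{\alpha'}b_j^*$ with $\alpha+\alpha'\le k$, where now
$$
\sum b_j^*t^j=(1+\xi_1t+\xi_2t^3)^{-1}.
$$
The recursion $\xi_2b_j^*=b_{j+3}^*+\xi_1b_{j+2}^*$ lowers $\alpha'$ without increasing $\alpha+\alpha'$. So in degree $3k+3$ the image is spanned by the $k+1$ elements $\xi_1^\alpha b^*_{3k+3-\alpha}$, $0\le\alpha\le k$. But $\Z_2[\xi_1,\xi_2]$ has dimension $k+2$ in this degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (b)]
Put $H_k=H^*(T_k)$ and $W_k=H_k/w_1^2H_k$. By Lemma \ref{l:coh}, $O=H_k/w_1H_k$ is $H^*(T^\so_k)$, and multiplication by $w_1$ gives an exact sequence of $\A$-modules
\begin{equation}\label{e:wall}
0\to\Sigma O\to W_k\to O\to0 .
\end{equation}

Call a module {\em free through degree $r$} if its quotient by the elements of degree greater than $r$ is the corresponding quotient of a free module. For modules which are bounded below, this means that the quotient is projective among the modules vanishing above degree $r$. So the property passes to direct summands and to extensions. We proceed in three steps.

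\begin{step}\label{step1}
The module $W_k$ is free through degree $n_{k-1}+1$.
\end{step}

We use the classical projection of $\N_*$ onto Wall's subring; see \cite{Wa} and \cite[Ch.~VIII]{St}. Let $\sigma$ generate $H^1(S^1)$. Let $\zeta$ be the line bundle over $BO\times S^1$ with $w_1(\zeta)=w_1+\sigma$, and let $\gamma$ be the universal stable bundle. For $c\in\Lambda$, define $\Phi(cU)$ to be the coefficient of $\sigma$ in
$$
w_1(\zeta)\,c(\gamma\oplus\zeta)\,U .
$$
This expression is the pull-back of $cU$ under the zero section of $\zeta$ followed by the classifying map of $\gamma\oplus\zeta$. So $\Phi$ is $\A$-linear. Since $w_1(\gamma\oplus\zeta)=\sigma$ and $\sigma^2=0$, it vanishes on $w_1^2\Lambda U$.

Write $c(\gamma\oplus\zeta)=\sum c_i\,w_1(\zeta)^i$, with $c_i\in\Lambda$ and $c_0=c$. Then
$$
\Phi(cU)=\sum_i(i+1)\,c_iw_1^iU\equiv cU\pmod{w_1^2}.
$$
Hence $\Lambda U/w_1^2\Lambda U$ is a direct summand of $\Lambda U$, and so it is free. Moreover $\rho_k(c)=\sum\rho_{k-1}(c_i)x_k^i$, so $\Phi(I_kU)\subset I_{k-1}U$. Thus $\Phi$ induces a map $W_k\to H_{k-1}$. Its composition with the projection $H_{k-1}\to W_{k-1}$ is the natural surjection $W_k\to W_{k-1}$.

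We next show that the kernel of this surjection is free through degree $3k$. As $w_1$ acts injectively on $H_{k-1}$, the kernel is $J/w_1^2J$, where $J=(I_{k-1}/I_k)U$. For $c\in I_{k-1}$, the polynomial $\rho_k(c)$ vanishes at $x_k=0$ and at $x_k=a$. By symmetry it is divisible by
$$
\Delta=\prod_{i=1}^kx_i(x_i+a).
$$
Comparing with \eqref{e:quot}, we see that $\rho_k$ identifies $J$ with $\Delta\,\Lambda_k[a]\,U$. Here $Sq\,U=(1+a)^{-1}\prod(1+x_i)\,U$.

Filter $J$ by the submodules $a^iJ$. The quotient $a^iJ/a^{i+1}J$ is $\Sigma^{2k+i}\Lambda_kU'$, where
$$
Sq\,U'=\prod_{j=1}^k(1+x_j)^3\,U'.
$$
On each quotient $w_1$ acts injectively, as multiplication by $w_1(\gamma_k)$. So $J/w_1^2J$ has a filtration with quotients $\Sigma^{2k+i}(\Lambda_k/w_1^2)U'$.

The endomorphism of $\Lambda$ induced by $\gamma\mapsto3\gamma$ fixes $w_1$ and is the identity modulo decomposables. So it is an automorphism. Since $\Lambda\to\Lambda_k$ is bijective through degree $k$, this automorphism identifies $(\Lambda_k/w_1^2)U'$ through degree $k$ with the free module $\Lambda U/w_1^2\Lambda U$. Hence $J/w_1^2J$ is free through degree $3k$.

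Now truncate all modules above degree $n_{k-1}+1$, which is at most $3k$. By Theorem \ref{t2} (a), $H_{k-1}$ becomes projective. So its projection to $W_{k-1}$ lifts to a map $\Psi\colon H_{k-1}\to W_k$. The map $1-\Psi\Phi$ sends $W_k$ into $J/w_1^2J$. Thus $W_k$ is a direct summand of the projective module $H_{k-1}\oplus J/w_1^2J$. This proves Step \ref{step1}.

\begin{step}\label{step2}
For $n<n_{k-1}$, the $2$-primary torsion of $\pi_n(T_k^\so)$ is $\Z_2^{\tau_n}$, and it injects into $\Omega_n$.
\end{step}

Let $\E^s_n=\Ext_\A^{s,s+n}(O,\Z_2)$ be the $E_2$-term of the Adams spectral sequence of $T_k^\so$. Let $\A_0$ be the subalgebra generated by $Sq^1$. Adams' vanishing theorem \cite{Ad} states that if a module $Z$ is bounded below and free over $\A_0$, then $\Ext_\A^{s,s+n}(Z,\Z_2)=0$ for fixed $n$ and large $s$.

The theorem applies to the kernel of $\A\otimes_{\A_0}O\to O$. Indeed, this kernel is the tensor product of $O$ with the positive degree part of $\A/\A Sq^1$, and that part is free over $\A_0$. So for any fixed $n$ and large $s$ we have $\E_n^s=\Ext^{s,s+n}_{\A_0}(O,\Z_2)$. By Lemma \ref{l:odd} (c), $\E_n^s$ then has dimension $r_n$, and $h_0\colon\E_n^s\to\E_n^{s+1}$ is bijective.

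By Step \ref{step1}, the $s$th term of a minimal resolution of $W_k$ begins in degree at least $n_{k-1}+1+s$, for each $s\ge1$. Hence
$$
\Ext_\A^{s,s+n}(W_k,\Z_2)=0\qquad\text{for $s\ge1$ and $n\le n_{k-1}$}.
$$
Let $n<n_{k-1}$. The connecting homomorphism $\E^s_n\to\E_n^{s+1}$ of \eqref{e:wall} is then surjective for $s=0$ and bijective for $s\ge1$. It commutes with $h_0$. Comparing with large $s$, we conclude that $\dim\E^s_n=r_n$ for all $s\ge1$. We also conclude that $h_0\colon\E^s_n\to\E^{s+1}_n$ is surjective for $s=0$ and bijective for $s\ge1$.

No differential enters such a stem $n$. This is clear if $r_n=0$. If $r_n\ne0$, then $r_{n+1}=0$, so every element of stem $n+1$ is killed by a power of $h_0$. Such an element cannot support the first nonzero differential into stem $n$, because $h_0$ acts injectively on the target. Hence $E_\infty=E_2$ in all stems $n<n_{k-1}$.

It follows that, after $2$-completion, the elements of positive Adams filtration in $\pi_n(T^\so_k)$ are exactly the multiples of $2$, and that they form a torsion-free group. So the $2$-primary torsion injects into
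$$
\E^0_n\subset H_n(T_k^\so)\subset H_n(MSO).
$$
It is therefore elementary, say of dimension $\tau'_n$, and it injects into $\Omega_n$. The rank of $\pi_n(T^\so_k)$ is $r_n$ by Lemma \ref{l:odd} (b). So $\dim\E_n^0=r_n+\tau_n'$.

Finally, \eqref{e:wall} gives an exact sequence
$$
0\to\E^0_n\to\Hom^n_\A(W_k,\Z_2)\to\E^0_{n-1}\to\E^1_{n-1}\to0 .
$$
So $W_k$ has $r_n+\tau'_n+\tau'_{n-1}$ generators in degree $n$. The Poincar\'e series of $W_k$ is $1-q^2$ times that of $H_k$. By Step \ref{step1} and Theorem \ref{t2} (a), the number of these generators is the coefficient of $q^n$ in $(1-q^2)F_k(q)$. Hence $\tau'_n=\tau_n$.

\begin{step}\label{step3}
For $p\ge5$ and $n<n_{k-1}$, the group $\pi_n(T_k^\so)$ has no $p$-torsion.
\end{step}

Put $m=\lfloor k/2\rfloor+1$, so that $n<3k<6m$. By \cite{BP}, the basis of Theorem \ref{t2} (b) is realized by a $p$-local splitting of $MSO$ into suspensions of $BP$. Project onto the summands corresponding to the basis elements outside the subset given there. By Lemma \ref{l:odd} (b), the resulting map from $T_k^\so$ is an isomorphism on mod $p$ cohomology through degree $6m$. So it is a $p$-local isomorphism on $\pi_n$. As $\pi_*(BP)$ is torsion-free, Step \ref{step3} follows.

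By Lemma \ref{l:odd} (b) the forgetful morphism is rationally injective, so its kernel is finite. By Steps \ref{step2} and \ref{step3} the kernel is a $3$-group. It is the whole $3$-primary torsion subgroup, because $\Omega_n$ has no odd torsion. This completes the proof.
\end{proof}

\section{General target manifolds and Morin maps}\label{sec:5}

For a closed $(n+k)$-manifold $P$, let $\Sigma^{1,0}(n,P)$ be the group of fold cobordism classes of fold maps of closed $n$-manifolds into $P$. For a map $f\colon M\to P$, put $\nu_f=f^*TP-TM$. The case $n=2k+1$ of the following theorem is proved in \cite{EST}.

\begin{theo}\label{t:target}
If $n\le n_k$, then
$$
\Sigma^{1,0}(n,P)\approx\bigoplus_{i=0}^n H_{n-i}(P;\Z_2)\otimes\Sigma^{1,0}(i,k),
$$
and the forgetful morphism $\Sigma^{1,0}(n,P)\to\N_n(P)$ is injective. A map $f\colon M\to P$ is bordant to a fold map if and only if
$$
f_*\bigl(s_\lambda(\nu_f)\cap[M]\bigr)=0\quad\text{in }H_*(P;\Z_2)
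$$
for all partitions $\lambda$ with $\lambda_{k+1}\ge2$.
\end{theo}

\begin{proof}
Since $\dim P\le n_k+k$, statement \eqref{e:conn} shows that
$$
[P_+,\Sigma^kT_k]\to[P_+,\Sigma^kK]
$$
is bijective. Poincar\'e duality then gives the direct sum formula. We also have
$$
\N_n(P)=[P_+,\Sigma^kMO]=[P_+,\Sigma^kK]\oplus[P_+,\Sigma^kK'],
$$
and $T_k\to K'$ is null-homotopic. So the forgetful morphism is an isomorphism onto the first summand.

The class $cU$ pulls back under the Pontryagin--Thom map of $f$ to the Poincar\'e dual of $f_*(c(\nu_f)\cap[M])$. The factors of $K'$ correspond to elements of $I_kU$, so the stated condition is sufficient. It is necessary because $I_k$ vanishes on $X_k$.
\end{proof}

Cobordism of Morin maps is defined in the same way as fold cobordism, with the word ``fold'' replaced by ``Morin''.

\begin{theo}\label{t:morin}
For $k\ge2$ and every $n$, the cobordism group of Morin maps of $n$-manifolds into $\R^{n+k-1}$ is isomorphic to $\Sigma^{1,0}(n,k)$. The oriented group is isomorphic to $\Sigma_\so^{1,0}(n,k)$. These isomorphisms commute with the forgetful morphisms. In particular, Theorem \ref{t1} holds for Morin maps of codimension $k-1$.
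\end{theo}

\begin{proof}
By the Pontryagin--Thom theorem quoted in Section \ref{sec:2}, these groups are the homotopy groups of the Thom spectra over $X'_k$ and over its orientation double cover. The equivalences of Lemma \ref{l:morin} preserve the bundle $V$. So they commute with the maps to $MO$ and $MSO$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, {\em A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. {\bf 62} (1966), 365--377.

\bibitem{An} Y. Ando, {\em Cobordisms of maps without prescribed singularities}, arXiv:math/0412234.

\bibitem{BP} E.~H. Brown and F.~P. Peterson, {\em A spectrum whose $Z_p$ cohomology is the algebra of reduced $p$th powers}, Topology {\bf 5} (1966), 149--154.

\bibitem{Cs} A. Cs\'epai, {\em Cobordisms of singular maps}, arXiv:2006.00852.

\bibitem{CST} A. Cs\'epai, A. Sz\H ucs and T. Terpai, {\em On coincidences of Morin and first order Thom--Boardman singular loci}, arXiv:2403.00332.

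\bibitem{EST} T. Ekholm, A. Sz\H ucs and T. Terpai, {\em Cobordisms of fold maps and maps with prescribed number of cusps}, Kyushu J. Math. {\bf 61} (2007); arXiv:math/0701433.

\bibitem{Li} A. Liulevicius, {\em Immersions up to cobordism}, Illinois J. Math. {\bf 19} (1975).

\bibitem{Ma} I.~G. Macdonald, {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Sa} R. Sadykov, {\em Bordism groups of solutions to differential relations}, Algebr. Geom. Topol. {\bf 9} (2009); arXiv:math/0608460.

\bibitem{St} R.~E. Stong, {\em Notes on cobordism theory}, Princeton University Press, 1968.

\bibitem{Sw} R.~M. Switzer, {\em Algebraic topology: homotopy and homology}, Springer, 1975.

\bibitem{SST} E. Szab\'o, A. Sz\H ucs and T. Terpai, {\em On bordism and cobordism groups of Morin maps}, J. Singul. {\bf 1} (2010).

\bibitem{Sz1} A. Sz\H ucs, {\em Cobordism groups of immersions of oriented manifolds}, Acta Math. Hungar. {\bf 64} (1994).

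\bibitem{Sz2} A. Sz\H ucs, {\em Cobordism of singular maps}, Geom. Topol. {\bf 12} (2008); arXiv:math/0612152.

\bibitem{Te1} T. Terpai, {\em Cobordisms of fold maps of $2k+2$-manifolds into $\R^{3k+2}$}, Banach Center Publ. {\bf 82} (2008), 209--213.

\bibitem{Te2} T. Terpai, {\em Calculation of the avoiding ideal for $\Sigma^{1,1}$}, Banach Center Publ. {\bf 85} (2009).

\bibitem{Th} R. Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\bibitem{Wa} C.~T.~C. Wall, {\em Determination of the cobordism ring}, Ann. of Math. {\bf 72} (1960), 292--311.

\end{thebibliography}

\end{document}
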